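\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\D}{\mathscr D}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Global Calder\'on--Zygmund estimates for convex functionals with $(p,q)$-growth and their failure for systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For scalar minimisers of $\int_\Omega F(Du)-f\cdot Du\dd x$ with boundary datum $g$ on a convex domain we prove the estimate $\|F(Du)\|_{L^\gamma}\lesssim\|F(Dg)+F^*(f)\|_{L^\gamma}$ for all $1<\gamma<\infty$. The integrand is any even, convex $C^1$-function, positive away from the origin, with $pF\leq F'\cdot z\leq qF$. No ellipticity, no isotropy and no bound on $q/p$ is required. Under a gap condition we also treat $x$-dependent integrands on $C^{1,\alpha}$-domains. For systems in dimension $n\geq3$ we use Besicovitch sets to show that the estimate is false for every $\gamma>1$ and every $q>p=2$.
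\end{abstract}

\section{Introduction and results}
This paper concerns the Dirichlet problem
\[
\min_{u\in g+W^{1,1}_0(\Omega,\R^m)}\F(u),\qquad \F(u)=\int_\Omega F(x,Du)-f\cdot Du\dd x,
\]
on a bounded domain $\Omega\subset\R^n$, $n\geq2$, for a convex integrand whose growth lies between $|z|^p$ and $|z|^q$. Let $F^*$ be the Fenchel conjugate of $F$ in $z$ and measure the data by
\[
H=F(x,Dg)+F^*(x,f).
\]
We always suppose $H\in L^1(\Omega)$, and we ask whether minimisers inherit higher integrability from the data without loss:
\begin{equation}\label{CZ}
H\in L^\gamma(\Omega)\quad\Longrightarrow\quad F(x,Du)\in L^\gamma(\Omega).\tag{CZ}
\end{equation}
We prove \eqref{CZ} for a general class of anisotropic, non-uniformly elliptic integrands when $m=1$. When $m=2$ we disprove it, however close $q$ is to $p=2$.

Our basic assumption is the following.

\textit{Let $1<p\leq q<\infty$. For every $x\in\overline\Omega$ the function $F(x,\cdot)$ is convex, even, continuously differentiable and positive away from the origin, and}
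\begin{equation}\label{H1}
pF(x,z)\leq \p_zF(x,z)\cdot z\leq qF(x,z),\qquad F(x,0)=0.\tag{H1}
\end{equation}

This is a doubling condition on $F$ and $F^*$. It gives no information on second derivatives and does not imply strict convexity. The model case is $F(z)=\sum_i|z_i|^{p_i}$. Under \eqref{H1} no conclusion stronger than \eqref{CZ} is possible: any $u$ of finite energy is a minimiser for $g=u$ and $f=\p_zF(x,Du)$, and then $H$ is comparable to $F(x,Du)$.

\begin{definition}
A map $u\in g+W^{1,1}_0(\Omega,\R^m)$ is a \textbf{minimiser} if $F(x,Du)\in L^1(\Omega)$ and $\F(u)\leq\F(v)$ for all $v\in g+W^{1,1}_0(\Omega,\R^m)$ with $F(x,Dv)\in L^1(\Omega)$.
\end{definition}
These are the pointwise minimisers of \cite{Koch}. They exist by the direct method.

For $F=|z|^p$, estimates of the type \eqref{CZ} are due to Iwaniec \cite{Iw} and, for systems, to DiBenedetto and Manfredi \cite{DiBM}. See \cite{CP} for a general perturbation method and \cite{KZ} for estimates at the boundary. For systems with $p=q$ and no special structure they persist for $\gamma$ close to $1$ by Gehring's lemma \cite{Giusti}, and in a larger range under uniform ellipticity \cite{KM}. With non-standard growth they are known for variable exponents \cite{AM05} and for the double-phase integrand $|z|^p+a(x)|z|^q$, both locally \cite{CM} and globally \cite{BO}. In these two cases the integrand is uniformly elliptic and isotropic once $x$ is frozen.

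The theory of general $(p,q)$-growth, begun by Marcellini \cite{Mar89,Mar91}, has no such structure to rely on. Under bounds on $q/p$ it provides Lipschitz estimates, see for instance \cite{BS}, and the Schauder theory of De Filippis and Mingione \cite{DM23,DM25}. Locally some bound is needed, since there are unbounded local minimisers \cite{Gia,Mar91}. Bousquet and Brasco \cite{BB} showed that bounded local minimisers of the model integrand with $p_i\geq2$ and $f=0$ are Lipschitz whatever the exponents. Lipschitz estimates for non-radial integrands of bounded ellipticity ratio are proved in \cite{MM}.

Global higher integrability for general convex integrands was first obtained by Koch \cite{Koch}, whose paper is our starting point. For strongly convex integrands that are $\alpha$-H\"older in $x$, for any $m$ and for $q<\frac{(n+\alpha)p}{n}$, he shows that relaxed minimisers lie in $W^{1,q}(\Omega)$ if $g\in W^{1+\alpha,q}$ and $\dv f\in L^{q'}$. Irving and Koch \cite{IK} treat Besov data and Neumann conditions. Both papers deduce integrability from differentiability. This requires differentiable data and reaches a limited range of exponents. To our knowledge \eqref{CZ} has remained open even for the model integrand with unequal exponents.

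Our first theorem needs no relation between $p$ and $q$.

\begin{theorem}\label{thm:aut}
Let $m=1$, let $\Omega$ be convex and let $F=F(z)$ satisfy \eqref{H1}. Then every minimiser satisfies, for every $1<\gamma<\infty$,
\[
\int_\Omega F(Du)^\gamma\dd x\leq C(n,p,q,\gamma)\int_\Omega H^\gamma\dd x .
\]
\end{theorem}

The constant is independent of $\Omega$ and depends on $F$ only through $p$ and $q$. The theorem is global in an essential way: its local analogue is false by the examples of \cite{Gia,Mar91}.

For non-autonomous integrands we use two further parameters. The exponent $\kappa$ measures the dependence on $x$, and $\theta$ measures the anisotropy.

\textit{There are $0<\alpha\leq1$, $\kappa,\theta\geq0$ and $\Lambda\geq1$ such that for $x,y\in\overline\Omega$}
\begin{gather}
\Lambda^{-1}\leq F(x,z)\leq\Lambda\qquad\text{if }|z|=1,\label{H2}\tag{H2}\\
|F(x,z)-F(y,z)|\leq\Lambda|x-y|^\alpha\big(1+F(x,z)\big)^{1+\kappa}\qquad\text{if }|x-y|\leq\Lambda^{-1},\label{H3}\tag{H3}\\
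|z|\leq\Lambda\lambda^\theta|w|\qquad\text{if }F(x,z)=F(x,w)=\lambda\geq1.\label{H4}\tag{H4}
\end{gather}

Given \eqref{H1} and \eqref{H2}, and after enlarging $\Lambda$, condition \eqref{H4} always holds with $\theta=\frac1p-\frac1q$. Likewise the H\"older condition of \cite{Koch} gives \eqref{H3} with $\kappa=\frac qp-1$.

\begin{theorem}\label{thm:nonaut}
Let $m=1$, let $\Omega$ be a $C^{1,\alpha}$-domain and let $F$ satisfy \eqref{H1}--\eqref{H4} with
\begin{equation}\label{gap}
\max(\kappa,\theta)<\frac\alpha n\big(1-(n-1)\theta\big).
\end{equation}
Then every minimiser satisfies, for every $1<\gamma<\infty$,
\[
\int_\Omega F(x,Du)^\gamma\dd x\leq C(n,p,q,\gamma)\int_\Omega H^\gamma\dd x+C_*,
\]
where $C_*$ depends only on $n,p,q,\gamma,\alpha,\kappa,\theta,\Lambda,\Omega$ and an upper bound for $\|H\|_{L^1(\Omega)}$.
\end{theorem}

For $\theta=0$ and $\kappa=\frac qp-1$, condition \eqref{gap} is the bound $q<\frac{(n+\alpha)p}{n}$ of \cite{ELM,Koch}. For $\theta>0$ it is more restrictive, and we do not claim that it is optimal. The growth bounds \eqref{growth} below give at once:

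\begin{corollary}
Assume the hypotheses of Theorem \ref{thm:aut} or Theorem \ref{thm:nonaut}. If $g\in W^{1,q^2/p}(\Omega)$ and $f\in L^{q/(p-1)}(\Omega)$, then every minimiser lies in $W^{1,q}(\Omega)$. If $g$ is Lipschitz and $f$ is bounded, then every minimiser lies in $W^{1,t}(\Omega)$ for all $t<\infty$.
\end{corollary}

Since the theorem of \cite{Koch} is vectorial, one might expect \eqref{CZ} for systems, at least when $q$ is close to $p$ and $\gamma$ is close to $1$. This is false. For $n\geq3$ define the linear map $\Pi\colon\R^{2\times n}\to\R^2$ by
\[
\Pi Du=\big(\p_3u^1+\p_1u^1+\p_2u^2,\ \p_3u^2-\p_1u^2+\p_2u^1\big).
\]

\begin{theorem}\label{thm:sys}
Let $n\geq3$, $m=2$, $q>2$ and
\[
F(z)=\tfrac12|z|^2+\tfrac1q|\Pi z|^q .
\]
For every $\gamma>1$ and every $\Omega$ there is a compactly supported $f$ with $F^*(f)\in L^\gamma(\Omega)$ such that the unique minimiser with $g=0$ satisfies $|Du|^2\notin L^\gamma_{\rm loc}(\Omega)$.
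\end{theorem}

This integrand is autonomous and uniformly convex, has second derivatives bounded by $C(1+|z|)^{q-2}$, and satisfies \eqref{H1} with $p=2$.

We comment on the proofs. Theorems \ref{thm:aut} and \ref{thm:nonaut} use the comparison method of \cite{CP}, with a geometry that depends on the level $\lambda$ as in the parabolic theory of Acerbi and Mingione \cite{AM07}. Here the geometry is given by the John ellipsoid of $\{F\leq\lambda\}$. Two difficulties arise. The first is that the comparison equation cannot be differentiated. Instead we compare a solution with its translates in directions close to the stress $F'(Dv)$. This yields for all our integrands the recursive gain of integrability found in \cite{BB} for the model case. The second is that comparison maps may be unbounded when $q/p$ is large. We therefore first treat large $\gamma$, where boundedness comes from Morrey's inequality, and reach the other exponents by a nonlinear form of Marcinkiewicz interpolation. The a-priori estimate is formulated for div-curl pairs, in the spirit of \cite{IS}. In Theorem \ref{thm:sys} the symbol of $\Pi D$ degenerates on a curved cone, which lets us adapt Fefferman's counterexample for the ball multiplier \cite{Fef}.

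Section \ref{sec:prelim} contains background material, and Section \ref{sec:hom} treats the homogeneous problem. Theorems \ref{thm:aut} and \ref{thm:nonaut} are proved in Section \ref{sec:CZ} and Theorem \ref{thm:sys} in Section \ref{sec:sys}. Examples are given in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Until Section \ref{sec:sys} we take $m=1$. We write $B_r=B_r(0)$ and $p'=\frac p{p-1}$. Unless stated otherwise, $c$, $C$ and the constants implicit in $\lesssim$ and $\approx$ depend only on $n,p,q$ and the integrability exponents under consideration. The class of autonomous integrands satisfying \eqref{H1} is denoted by $\mathcal Y$.

\subsection{Properties of the integrands}
Let $F\in\mathcal Y$. Integrating \eqref{H1} along rays and passing to conjugates gives, for $t\geq1$,
\[
t^pF(z)\leq F(tz)\leq t^qF(z),\qquad t^{q'}F^*(\tau)\leq F^*(t\tau)\leq t^{p'}F^*(\tau).
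\]
By convexity and Young's inequality it follows that for $\e>0$
\begin{equation}\label{young}
F(z+w)\leq(1+\e)F(z)+C_\e F(w),\qquad |\tau\cdot z|\leq\e F(z)+C_\e F^*(\tau),
\end{equation}
and the same holds with $F$ and $F^*$ interchanged. Moreover
\begin{equation}\label{dual}
F^*(F'(z))=F'(z)\cdot z-F(z)\approx F(z).
\end{equation}
The \emph{defect}
\[
\D(z,\tau)=F(z)+F^*(\tau)-\tau\cdot z
\]
is non-negative and vanishes exactly when $\tau=F'(z)$. By \eqref{young} and \eqref{dual},
\begin{equation}\label{mono}
(F'(z)-F'(w))\cdot(z-w)\geq\D(z,F'(w))\geq\max\big(0,\tfrac12F(z)-CF(w)\big).
\end{equation}
The same two estimates and dominated convergence show that a minimiser satisfies
\begin{equation}\label{EL}
\int_\Omega(\p_zF(x,Du)-f)\cdot D\varphi\dd x=0\qquad\text{if }\varphi\in W^{1,1}_0(\Omega),\ F(x,D\varphi)\in L^1(\Omega).
\end{equation}

We call $F\in\mathcal Y$ \emph{normalised} if $\overline B_{1/2}\subset\{F\leq1\}\subset\overline B_{2n}$. Then $F\approx1$ on the unit sphere, and so
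\begin{equation}\label{growth}
|z|^p\lesssim1+F(z)\lesssim1+|z|^q,\qquad|\tau|^{q'}\lesssim1+F^*(\tau)\lesssim1+|\tau|^{p'}.
\end{equation}
For the integrands of Theorems \ref{thm:aut} and \ref{thm:nonaut}, \eqref{growth} holds with constants depending also on $F$ and on $\Lambda$, respectively.

\subsection{Intrinsic ellipsoids}\label{sec:ell}
Let $F(x,z)$ satisfy \eqref{H1} and fix $\lambda>0$. The set $\mathcal K_x=\{F(x,\cdot)\leq\lambda\}$ is a symmetric convex body. By John's theorem \cite{John} there is a symmetric positive definite matrix $T_x$ with $\overline B_1\subset T_x\mathcal K_x\subset\overline B_{\sqrt n}$. Set $E_r(x)=x+rT_xB_1$. Given a function $u$ and a vector field $\tau$, their \emph{rescaling on $E_r(x)$} is
\[
\tilde u(y)=\frac{u(x+rT_xy)}r,\qquad\tilde\tau(y)=\frac{T_x^{-1}\tau(x+rT_xy)}\lambda,\qquad\tilde F(y,z)=\frac{F(x+rT_xy,T_x^{-1}z)}\lambda .
\]
This divides each of $F(\cdot,Du)$, $F^*(\cdot,\tau)$ and $\tau\cdot Du$ by $\lambda$ and preserves the equation $\dv\tau=0$. The integrand $\tilde F(0,\cdot)$ is normalised.

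\subsection{The $r$-Laplace equation}
The following theorem of Kinnunen and Zhou is used only to know that certain integrals are finite.

\begin{lemma}[\cite{KZ}]\label{lem:KZ}
Let $\Omega$ be a $C^{1,\alpha}$-domain and $1<r\leq t<\infty$. If $v\in W^{1,r}_0(\Omega)$ solves $\dv(|Dv|^{r-2}Dv)=\dv h$ with $|h|^{1/(r-1)}\in L^t(\Omega)$, then $Dv\in L^t(\Omega)$.
\end{lemma}

\section{Higher integrability for the homogeneous problem}\label{sec:hom}
Throughout this section $F\in\mathcal Y$ is normalised. We say that $v$ is \emph{$F$-harmonic} in $U$ if $\int_UF(Dv)\dd x$ is finite and minimal in $v+W^{1,1}_0(U)$. We write $\sigma=F'(Dv)$.

\begin{lemma}\label{lem:int}
For every $s\geq1$ there is $N=N(q,s)$ such that, if $v$ is $F$-harmonic in $B_2$ and $|v|\leq M$ with $M\geq1$, then
\[
\int_{B_1}F(Dv)^s\dd x\lesssim M^N .
\]
\end{lemma}

\begin{proof}
Put $W=F^*(\sigma)\approx F(Dv)$, so that $|\sigma|^{q'}\lesssim1+W$. Testing \eqref{EL} with $\eta^qv$ for a cut-off $\eta$ and using Young's inequality gives $\int_{B_{3/2}}W\dd x\lesssim M^q$. By a finite iteration it therefore suffices to prove that
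\begin{equation}\label{gain}
\int_{B_\rho}W^{s+\frac1{2q}}\dd x\lesssim\frac M{R-\rho}\int_{B_R}W^s\dd x\qquad\text{for }s\geq1,\ 1\leq\rho<R\leq\tfrac32 .
\end{equation}

Let $\eta$ be a cut-off between $B_\rho$ and $B_{(\rho+R)/2}$. For $\lambda\geq1$ set $\Sigma=\{F^*\leq\lambda\}$ and $T=8M/\lambda$. If $e\in5\Sigma$ and $0<t\leq T$, then $|te|\lesssim M\lambda^{-1/q}$ by \eqref{growth}. We assume $\lambda\geq\lambda_0=(C_0M/(R-\rho))^q$, with $C_0\geq 1$ so large that $|te|<(R-\rho)/2$. Define
\[
w(x)=v(x+te)-v(x),\qquad\Gamma(x,e,t)=\big(\sigma(x+te)-\sigma(x)\big)\cdot Dw(x)\;1_{\{\lambda t/4<w<\lambda t/2\}}(x).
\]
By \eqref{mono}, $\Gamma\geq0$. We bound $\Gamma$ from above by integrating in $x$, and from below by integrating in $t$.

\emph{Upper bound.} Test the difference of the equations for $v(\cdot+te)$ and $v$ with the function $\eta\min((w-\lambda t/4)_+,\lambda t/4)$. With $A=\supp\eta\cap\{w>\lambda t/4\}$ this gives
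\[
\int_{B_\rho}\Gamma\dd x\lesssim\frac{\lambda t}{R-\rho}\int_A|\sigma(x)|+|\sigma(x+te)|\dd x .
\]
Since $F^*(e)\lesssim\lambda$, \eqref{young} yields $e\cdot Dv\leq\lambda/16+CW$. Hence, for a small $c>0$ and $W_\lambda=W1_{\{W>c\lambda\}}$,
\[
e\cdot Dv\leq\lambda/8+CW_\lambda,\qquad|\sigma|\lesssim\lambda^{-1/q}(\lambda+W_\lambda).
\]
The first inequality shows that $\lambda\lesssim\int_0^1W_\lambda(x+\vartheta te)\dd\vartheta$ for a.e.\ $x\in A$, so that $\lambda|A|\lesssim\int_{B_R}W_\lambda\dd x$. The second then gives
\begin{equation}\label{upper}
\int_{B_\rho}\Gamma(x,e,t)\dd x\lesssim\frac{\lambda t}{R-\rho}\,\lambda^{-1/q}\int_{B_R}W_\lambda\dd x .
\end{equation}

\emph{Lower bound.} Let $x\in B_\rho$ with $2\lambda<W(x)\leq4\lambda$, and let $e\in\sigma(x)+\Sigma$. By convexity $\sigma(x)\in4\Sigma$, so $e\in5\Sigma$. For every $z\in\R^n$, Young's inequality gives
\begin{equation}\label{key}
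\D(z,\sigma(x))\geq W(x)-F^*(\sigma(x)-e)-e\cdot z\geq\lambda-e\cdot z .
\end{equation}
For a.e.\ such pair $(x,e)$ the function $\phi(t)=v(x+te)-v(x)$ is absolutely continuous, and $\phi'(t)=e\cdot Dv(x+te)$ holds for a.e.\ $t$ and for $t=0$. Put $\mu(t)=\phi(t)/t$. Taking $z=Dv(x)$ in \eqref{key} gives $\mu(0+)\geq\lambda$, while $\mu(T)\leq2M/T=\lambda/4$. Taking $z=Dv(x+te)$ and using \eqref{mono}, we find on $\{\lambda/4<\mu<\lambda/2\}$ that
\[
-t\mu'=\mu-\phi'\leq\lambda-\phi'\leq\Gamma .
\]
Consequently
\begin{equation}\label{lower}
\frac\lambda4=-\int_{(0,T)\cap\{\lambda/4<\mu<\lambda/2\}}\mu'\dd t\leq\int_0^T\Gamma(x,e,t)\frac{\dd t}t .
\end{equation}

For each $x$ as above, the admissible $e$ fill the proportion $5^{-n}$ of $5\Sigma$. Integrate \eqref{upper} against $\dd t/t$ and average over $e\in5\Sigma$. By \eqref{lower} and $\lambda T=8M$,
\[
\lambda\,|B_\rho\cap\{2\lambda<W\leq4\lambda\}|\lesssim\frac M{R-\rho}\lambda^{-\frac1q}\int_{B_R}W_\lambda\dd x\lesssim\frac M{R-\rho}\lambda^{1-s-\frac1q}\int_{B_R}W^s\dd x .
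\]
Multiply by $\lambda^{s-1+\frac1{2q}}$ and sum over $\lambda=2^j\lambda_0$, $j\geq0$. On the remaining set $\{W\leq2\lambda_0\}$ we have $W^{\frac1{2q}}\lesssim M/(R-\rho)$. This proves \eqref{gain}.
\end{proof}

We next extend the estimate to the boundary of a convex set. The usual barriers require ellipticity, so we compare with affine functions in an integral sense.

\begin{lemma}\label{lem:bdry}
Let $U\subset B_4$ be open and convex. Let $v\in W^{1,1}(B_4)$ be $F$-harmonic in $U$ and vanish in $B_4\setminus U$. Suppose $|v|\leq M$ and $\int_UF(Dv)\dd x\leq M$. Then for every $s\geq1$,
\[
\int_{B_1}F(Dv)^s\dd x\leq C(n,p,q,s,M).
\]
\end{lemma}

\begin{proof}
In this proof $M\geq1$ and constants may depend on $M$.

\emph{Step 1.} Let $\ell$ be affine with $\ell\geq0$ in $U$ and with gradient $\xi$ of length one. For $k\geq1$ set $A_k=U\cap\{v>k\ell\}$. We claim that
\begin{equation}\label{decay}
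|A_k\cap B_3|\leq C_ak^{-a}\qquad\text{for every }a>0 .
\end{equation}
Put $w_k=(v-k\ell_+)_+$, which vanishes outside $A_k$ and is at most $M$, and
\[
I(k,\rho)=\int_{A_k\cap B_\rho}F(Dv)+F(k\xi)\dd x .
\]
As $F(k\xi)\gtrsim k^p$, \eqref{dual} and \eqref{growth} give
\[
|\sigma|+|F'(k\xi)|\lesssim k^{-p/q}\big(F(Dv)+F(k\xi)\big).
\]
Let $3\leq\rho<R\leq4$ and let $\eta$ be a cut-off between $B_\rho$ and $B_R$. Testing with $\eta w_k\in W^{1,1}_0(U)$ we obtain
\begin{equation}\label{bcacc}
\int_{A_k}\eta\,(\sigma-F'(k\xi))\cdot(Dv-k\xi)\dd x\lesssim\frac{k^{-p/q}}{R-\rho}I(k,R).
\end{equation}
With $C$ from \eqref{mono}, fix $L=L(p,q)>1$ such that $CF(k\xi)\leq\frac18F(Lk\xi)$. On $A_{Lk}\subset A_k$ convexity gives $F(Dv)\geq F(Lk\xi)+F'(Lk\xi)\cdot Dw_{Lk}$. Hence, on this set,
\[
(\sigma-F'(k\xi))\cdot(Dv-k\xi)\geq\tfrac14F(Dv)+\tfrac18F(Lk\xi)+\tfrac14F'(Lk\xi)\cdot Dw_{Lk}.
\]
On the rest of $A_k$ the left-hand side is non-negative. After multiplication by $\eta$ and integration by parts, the last term is bounded by the right-hand side of \eqref{bcacc}. Thus
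\[
I(Lk,\rho)\lesssim\frac{k^{-p/q}}{R-\rho}I(k,R).
\]
Since $I(k,4)\lesssim k^q$, applying this $j$ times gives $I(k,3)\leq C_jk^{q-jp/q}$. This proves \eqref{decay}.

\emph{Step 2.} Write $d(x)={\rm dist}(x,\p U)$. We claim that for every $\e>0$
\begin{equation}\label{almostlip}
|v(x)|\leq C_\e d(x)^{1-\e}\qquad\text{for }x\in U\cap B_2 .
\end{equation}
We may assume $d=d(x)\leq1$. As $U$ is convex, there is $\ell$ as in Step 1 with $\ell(x)=d$. Apply Lemma \ref{lem:int} with $s=2n$ to $y\mapsto\frac2dv(x+\frac d2y)$. By Morrey's inequality there is $N_1=N_1(n,q)$ such that $|v-v(x)|\leq d$ on a ball about $x$ of radius $cd^{N_1}\leq d/2$. If $v(x)>3kd$ for some $k\geq1$, this ball lies in $A_k\cap B_3$. Then \eqref{decay} gives $k\leq C_ad^{-nN_1/a}$. Choosing $a$ large, and arguing in the same way for $-v$, we obtain \eqref{almostlip}.

\emph{Step 3.} Let $x\in U\cap B_1$ and $r=d(x)/8$. By \eqref{almostlip}, the function $y\mapsto v(x+ry)/r$ is bounded by $C_\e r^{-\e}$ in $B_2$. For $\e=\frac1{2N}$, Lemma \ref{lem:int} gives $\fint_{B_r(x)}F(Dv)^s\lesssim r^{-1/2}$. By Vitali's covering lemma,
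\[
\int_{U\cap B_1}F(Dv)^s\dd x\lesssim\int_Ud^{-1/2}\dd x\lesssim1 .
\]
The last inequality holds because $|U\cap\{d<t\}|\leq C(n)t$ for every convex $U\subset B_4$.
\end{proof}

\section{Calder\'on--Zygmund estimates in the scalar case}\label{sec:CZ}
Throughout this section we put $s_0=2n\max(q,p')$. The symbol $C_*$ stands for $0$ in the setting of Theorem \ref{thm:aut}, and for a constant with the dependencies listed in Theorem \ref{thm:nonaut} in the setting of that theorem.

\subsection{Technical lemmas}
We first transfer Lemma \ref{lem:bdry} to pairs with small defect on almost convex sets.

\begin{lemma}\label{lem:pert}
Let $F\in\mathcal Y$ be normalised and $\delta>0$. Let $O\subset B_5$ be open. Suppose that $O$ is convex, or that $B_5\cap\{\ell>\delta\}\subset O\subset\{\ell>0\}$ for an affine $\ell$ with $|D\ell|=1$. Let $u\in W^{1,s_0}(B_5)\cap C(B_5)$ and $\tau\in L^{s_0}(B_5,\R^n)$ vanish outside $O$, with $\dv\tau=0$ in $O$ and
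\[
\big\||Du|+|\tau|\big\|_{L^{s_0}(B_5)}\leq M,\qquad\int_{B_5}\D(Du,\tau)\dd x\leq\delta .
\]
Then for all $K,s\geq1$,
\[
|B_1\cap\{|Du|+|\tau|>K\}|\leq C(n,p,q,s,M)\big(K^{-s}+\delta^{1/2}\big).
\]
\end{lemma}

\begin{proof}
We may assume $\delta\leq\frac14$, and we let constants depend on $M$. If $O$ is convex, set $U=O\cap B_4$, $S=\emptyset$ and $\bar u=u$. Otherwise set
\[
U=B_4\cap\{\ell>\delta\},\qquad S=B_4\cap\{0<\ell<2\delta\},\qquad\bar u=\min\big((\ell/\delta-1)_+,1\big)u .
\]
By Morrey's inequality $u$ has oscillation $\lesssim1$, and $|u|\lesssim\delta^{1-n/s_0}$ in $S$. Since $|S|\lesssim\delta$, H\"older's inequality and the choice of $s_0$ give $\int_S1+|D\bar u|^q+|\tau|^{p'}\dd x\lesssim\delta^{1/2}$. Hence in both cases $U$ is convex, $\bar u=u$ in $B_4\setminus S$, $\bar u=0$ in $B_4\setminus U$, and
\[
\int_UF(D\bar u)\dd x\lesssim1,\qquad\int_U\D(D\bar u,\tau)\dd x\lesssim\delta^{1/2}.
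\]
After subtracting a constant if $U=B_4$, we also have $|\bar u|\lesssim1$ in $B_4$.

Let $v\in\bar u+W^{1,p}_0(U)$ be $F$-harmonic, extended by zero to $B_4$, and let $\sigma=F'(Dv)$. Truncation does not increase the energy, so we may assume $|v|\lesssim1$. Then $\int_{B_1}F(Dv)^s\dd x\lesssim1$ by Lemma \ref{lem:bdry}. As in the hypercircle method \cite{PS}, consider
\[
Q=\D(D\bar u,\sigma)+\D(Dv,\tau)=\D(D\bar u,\tau)+(\tau-\sigma)\cdot(D\bar u-Dv).
\]
The last term has integral zero over $U$, by \eqref{EL} and because $\tau\in L^{p'}$ is divergence free. Thus $Q\geq0$ and $\int_UQ\dd x\lesssim\delta^{1/2}$. By \eqref{growth}, \eqref{young} and \eqref{dual},
\[
|D\bar u|+|\tau|\lesssim1+F(D\bar u)+F^*(\tau)\lesssim1+F(Dv)+Q\qquad\text{in }U.
\]
The claim follows from Chebyshev's inequality and $|S|\lesssim\delta$.
\end{proof}

The next lemma is the main a-priori estimate.

\begin{lemma}\label{lem:apriori}
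Let $\Omega$ and $F$ be as in Theorem \ref{thm:aut} or Theorem \ref{thm:nonaut}, and let $\gamma>s_0$. Suppose that $u\in W^{1,t}_0(\Omega)$ and $\tau\in L^t(\Omega,\R^n)$ for all $t<\infty$, and that $\dv\tau=0$ in $\Omega$. Put
\[
W=F(x,Du)+F^*(x,\tau),\qquad\D=W-\tau\cdot Du .
\]
Then
\[
\int_\Omega W^\gamma\dd x\lesssim\int_\Omega\D^\gamma\dd x+C_*,
\]
where $\|W\|_{L^1}$ takes the place of $\|H\|_{L^1}$ in the dependencies of $C_*$.
\end{lemma}

\begin{proof}
Extend $u,\tau,W,\D$ by zero. Let $K\geq1$ be a constant to be fixed later, and put
\[
s=\gamma+1,\qquad\delta=K^{-2s},\qquad Z=W+\D/\delta .
\]
We will show that
\begin{equation}\label{goodl}
|\{W>K\lambda\}|\lesssim K^{-s}\lambda^{-s_0}\int_{\{Z>\lambda/2\}}Z^{s_0}\dd x\qquad\text{for }\lambda>\lambda_0,
\end{equation}
with a constant independent of $K$. In the setting of Theorem \ref{thm:aut}, $\lambda_0=0$. Otherwise $\lambda_0\geq1$ is large, depending on $K$ and on the quantities allowed in $C_*$. Integrating \eqref{goodl} against $\gamma\lambda^{\gamma-1}\dd\lambda$ gives
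\[
K^{-\gamma}\int_\Omega W^\gamma\dd x\leq\lambda_0^\gamma|\Omega|+CK^{-\gamma-1}\int_\Omega W^\gamma+\delta^{-\gamma}\D^\gamma\dd x .
\]
As $W\in L^\gamma$, the lemma follows by choosing $K=K(n,p,q,\gamma)$ large. It remains to prove \eqref{goodl}. Fix $\lambda>\lambda_0$ and use the ellipsoids of Section \ref{sec:ell} at this level.

\emph{Step 1: admissible radii.} In the setting of Theorem \ref{thm:aut} take $T_x$ independent of $x$ and put $\bar r(x)=\infty$. In the setting of Theorem \ref{thm:nonaut}, use \eqref{gap} to choose $\beta$ with
\begin{equation}\label{beta}
\max(\kappa,\theta)<\alpha\beta,\qquad n\beta+(n-1)\theta<1,
\end{equation}
and let $\bar r(x)$ be the radius for which $E_{\bar r(x)}(x)$ has diameter $\lambda^{-\beta}$. By \eqref{H3} and \eqref{beta}, if $\lambda_0$ is large and $x,x'\in\Omega$ satisfy $|x-x'|\leq\lambda^{-\beta}$, then
\begin{equation}\label{osc}
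|F(x,z)-F(x',z)|\leq\tfrac14\delta\lambda\big(1+F(x,z)/\lambda\big)^2 .
\end{equation}
In particular $F(x',\cdot)\leq2\lambda$ on $\mathcal K_x$, so $\mathcal K_x\subset2\mathcal K_{x'}$, and likewise with $x$ and $x'$ interchanged. Hence $T_{x'}T_x^{-1}$ and its transpose have operator norm at most $2n$, which means that
\begin{equation}\label{comp}
T_{x'}B_1\subset2nT_xB_1 .
\end{equation}
By \eqref{H4}, the ratio of any two axes of $E_r(x)$ is at most $n\Lambda\lambda^\theta$.

\emph{Step 2: covering.} For each Lebesgue point $x$ of $Z^{s_0}$ with $W(x)>\lambda$, let $r(x)$ be the largest $r\leq\bar r(x)$ such that $\fint_{E_r(x)}Z^{s_0}\geq\lambda^{s_0}$. These radii are bounded. Vitali's selection procedure gives disjoint ellipsoids $E_i=E_{r_i}(x_i)$, $r_i=r(x_i)$, such that each $E_{r(x)}(x)$ meets some $E_i$ with $r(x)\leq2r_i$. By \eqref{comp}, the ellipsoids $E_i'=E_{5nr_i}(x_i)$ cover almost all of $\{W>\lambda\}$. Moreover
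\[
\lambda^{s_0}|E_i|\leq2\int_{E_i\cap\{Z>\lambda/2\}}Z^{s_0}\dd x .
\]
So \eqref{goodl} follows once we show
\begin{equation}\label{dens}
|E_i'\cap\{W>K\lambda\}|\lesssim K^{-s}|E_i| .
\end{equation}

\emph{Step 3: proof of \eqref{dens}.} Suppose first that $25nr_i>\bar r(x_i)$, which can happen only in the setting of Theorem \ref{thm:nonaut}. Then $|E_i|\geq c(n,\Lambda)\lambda^{-n\beta-(n-1)\theta}$, whereas $|\{W>\lambda\}|\leq\lambda^{-1}\|W\|_{L^1}$. By \eqref{beta}, \eqref{dens} holds if $\lambda_0$ is large.

Now suppose $25nr_i\leq\bar r(x_i)$. Rescale on $E_i'$, and let $O$ be the part of the rescaled domain lying in $B_5$. Denote the rescaled densities by $\tilde W$ and $\tilde\D$. The maximality of $r_i$ gives
\begin{equation}\label{avg}
\fint_{B_5}\big(\tilde W+\tilde\D/\delta\big)^{s_0}\dd y\leq1 .
\end{equation}
By Step 1, $\tilde F(y,\cdot)$ is normalised for every $y\in O$. Hence $V=1+|D\tilde u|+|\tilde\tau|$ satisfies
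\begin{equation}\label{poly}
V\lesssim1+\tilde W\lesssim V^{s_0},\qquad\text{and in particular}\quad\|V\|_{L^{s_0}(B_5)}\lesssim1 .
\end{equation}
We claim that Lemma \ref{lem:pert} applies to $F_0=\tilde F(0,\cdot)$, $\tilde u$ and $\tilde\tau$, with $C\delta$ in place of $\delta$. In the setting of Theorem \ref{thm:aut} this is clear from \eqref{avg}. In the other setting we have to check the defect and the domain.

By \eqref{osc}, $|F_0(z)-\tilde F(y,z)|\leq\delta(1+F_0(z))^2$. Using this at a point $z$ where the supremum defining $F_0^*(\zeta)$ is attained, together with \eqref{dual}, we find
\[
F_0^*(\zeta)\leq\tilde F^*(y,\zeta)+C\delta\big(1+F_0^*(\zeta)\big)^2 .
\]
So the defect of $(D\tilde u,\tilde\tau)$ with respect to $F_0$ is at most $\tilde\D+C\delta V^{s_0}$, and its integral is $\lesssim\delta$.

Let $E=E_{25nr_i}(x_i)$, which has diameter $d\leq\lambda^{-\beta}$. If $E\subset\Omega$, then $O=B_5$. Otherwise $E$ contains a point of $\p\Omega$. Within $E$ the domain then lies between two parallel half-spaces whose boundaries are at distance $C(\Omega)d^{1+\alpha}$. The shortest axis of $E$ has length at least $d/(n\Lambda\lambda^\theta)$. After rescaling, the distance is therefore at most $C(\Omega,\Lambda)\lambda^{\theta-\alpha\beta}$, which is less than $\delta$ if $\lambda_0$ is large. This proves the claim.

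Lemma \ref{lem:pert} with exponent $ss_0$ and \eqref{poly} now give $|B_1\cap\{\tilde W>K\}|\lesssim K^{-s}+\delta^{1/2}=2K^{-s}$, which is \eqref{dens}.
\end{proof}

We apply this to bounded data. Since we will need to truncate $Dg$, we replace it by an arbitrary vector field $G$. Let $s_1=2n\max(q+1,p')$.

\begin{lemma}\label{lem:bdd}
Let $\Omega$ and $F$ be as in Theorem \ref{thm:aut} or Theorem \ref{thm:nonaut}. Let $G,f\in L^\infty(\Omega,\R^n)$ and put $H=F(x,G)+F^*(x,f)$. There is $v\in\bigcap_{t<\infty}W^{1,t}_0(\Omega)$ such that
\begin{equation}\label{ELv}
\int_\Omega\big(\p_zF(x,Dv+G)-f\big)\cdot D\varphi\dd x=0\qquad\text{for all }\varphi\in W^{1,p}_0(\Omega)
\end{equation}
and, for every $s>s_1$,
\begin{equation}\label{high}
\int_\Omega F(x,Dv+G)^s\dd x\lesssim\int_\Omega H^s\dd x+C_* .
\end{equation}
\end{lemma}

\begin{proof}
Let $F_j=F+\frac1j|z|^{q+1}$. This integrand satisfies \eqref{H1} with exponents $p$ and $q+1$. In the setting of Theorem \ref{thm:nonaut} it also satisfies \eqref{H2}--\eqref{H4} with $2\Lambda$ in place of $\Lambda$. To check \eqref{H4}, suppose $F_j(x,z)=F_j(x,w)=\lambda\geq1$. Either $\frac1j|w|^{q+1}\geq\lambda/2$, and then $|z|\leq2|w|$. Or $F(x,2w)\geq\lambda\geq F(x,z)$, and then $|z|\leq2\Lambda\lambda^\theta|w|$.

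In the setting of Theorem \ref{thm:aut} let $\Omega_j$ be smooth convex domains increasing to $\Omega$, and otherwise let $\Omega_j=\Omega$. Let $v_j$ minimise $\int_\Omega F_j(x,Dv+G)-f\cdot Dv\dd x$ over $W^{1,q+1}_0(\Omega_j)$, with functions extended by zero. Put
\[
z_j=Dv_j+G,\qquad\sigma_j=\p_zF_j(x,z_j),\qquad\tau_j=\sigma_j-f .
\]
Then $\dv\tau_j=0$ in $\Omega_j$. We can write this as $\dv(|Dv_j|^{q-1}Dv_j)=\dv h_j$ with $|h_j|\leq C_j(1+|Dv_j|)^{q-1}$. By Lemma \ref{lem:KZ}, $Dv_j\in L^t$ with $t\geq q+1$ implies $Dv_j\in L^{tq/(q-1)}$. So $Dv_j$ and $\tau_j$ lie in every $L^t$.

Let $W_j$ and $\D_j$ be the densities of Lemma \ref{lem:apriori} for $F_j,v_j,\tau_j$, and let $H_j=H+\frac1j\|G\|_\infty^{q+1}$. Then $H_j\geq F_j(x,G)+F_j^*(x,f)$. The pair $(z_j,\sigma_j)$ has zero defect, so \eqref{young} gives, for every $\e>0$,
\[
\D_j\leq\e W_j+C_\e H_j .
\]
As $\int_{\Omega_j}\tau_j\cdot Dv_j\dd x=0$, we have $\int_{\Omega_j}W_j=\int_{\Omega_j}\D_j$, and so $\int_{\Omega_j}W_j\lesssim\int_\Omega H_j$. Lemma \ref{lem:apriori} and absorption then give, for $s>s_1$ and large $j$,
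\[
\int_\Omega F(x,z_j)^s\dd x\lesssim\int_\Omega H_j^s\dd x+C_* .
\]

Along a subsequence, $v_j\rightharpoonup v$ in every $W^{1,t}_0(\Omega)$. Since $F^s$ is convex in $z$, \eqref{high} follows by lower semicontinuity. Lower semicontinuity also shows that $\int_\Omega F(x,Dv+G)-f\cdot Dv\dd x$ does not exceed the value of this functional at any $\varphi\in C^\infty_c(\Omega)$. By density, $v$ minimises it on $W^{1,q}_0(\Omega)$. Hence \eqref{ELv} holds for smooth $\varphi$. It extends to $W^{1,p}_0(\Omega)$ because $\p_zF(x,Dv+G)\in L^{p'}(\Omega)$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:aut} and \ref{thm:nonaut}}
\begin{proof}
Let $u$ be a minimiser and fix $s>\max(\gamma,s_1)$. For $\lambda>0$ let $G_\lambda$ and $f_\lambda$ equal $Dg$ and $f$ on $\{H\leq\lambda\}$ and vanish elsewhere. These fields are bounded. Let $v$ be given by Lemma \ref{lem:bdd} for these data, and put $z=Dv+G_\lambda$.

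The function $u-g-v$ lies in $W^{1,p}_0(\Omega)$ and has finite energy, so it is admissible in both \eqref{EL} and \eqref{ELv}. Hence $\int_\Omega J\dd x=0$, where
\[
J=\big(\p_zF(x,Du)-\p_zF(x,z)-(f-f_\lambda)\big)\cdot\big(Du-z-(Dg-G_\lambda)\big).
\]
On $\{H\leq\lambda\}$ we have $J\geq0$ by \eqref{mono}. Expanding the product and using \eqref{H1}, \eqref{young} and \eqref{dual}, we have a.e.\ in $\Omega$
\[
J\geq\tfrac12F(x,Du)-C_1F(x,z)-C_1H1_{\{H>\lambda\}}
\]
with $C_1=C_1(p,q)$. Let $A=\{F(x,Du)>4C_1\lambda\}$. The integral of $J$ over $A\cup\{H>\lambda\}$ is non-positive. Using $F(x,z)\leq\lambda+\lambda^{1-s}F(x,z)^s$ we obtain
\[
\lambda|A|\leq\lambda^{1-s}\int_\Omega F(x,z)^s\dd x+2\int_{\{H>\lambda\}}H\dd x .
\]
By \eqref{high},
\[
|\{F(x,Du)>4C_1\lambda\}|\lesssim\lambda^{-s}\Big(\int_{\{H\leq\lambda\}}H^s\dd x+C_*\Big)+\lambda^{-1}\int_{\{H>\lambda\}}H\dd x .
\]
Multiply by $\lambda^{\gamma-1}$ and integrate, over $(0,\infty)$ for Theorem \ref{thm:aut} and over $(1,\infty)$ for Theorem \ref{thm:nonaut}. As $1<\gamma<s$, Fubini's theorem gives the asserted estimates.
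\end{proof}

\section{Failure of the estimate for systems}\label{sec:sys}
In this section $n\geq3$, $q>2$ and $\gamma>1$ are fixed, and $F$ is the integrand of Theorem \ref{thm:sys}. Write
\[
P=\Pi D=\p_3+A_1\p_1+A_2\p_2,\qquad A_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad A_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Every $\psi\in C^\infty_c(\R^n,\R^2)$ generates a solution of the Euler--Lagrange system. Indeed, put
\begin{equation}\label{ansatz}
u=P\psi,\qquad f=\Pi^\top\big(\Delta\psi+|P^2\psi|^{q-2}P^2\psi\big).
\end{equation}
Then $F'(Du)-f=Du-\Pi^\top\Delta\psi$. As $A_1$ and $A_2$ are symmetric, this field has divergence $\Delta u-P\Delta\psi=0$. Moreover $F^*(\Pi^\top\zeta)\leq|\zeta|^{q'}$ for $\zeta\in\R^2$, so
\begin{equation}\label{Fstar}
F^*(f)\lesssim|\Delta\psi|^{q'}+|P^2\psi|^q .
\end{equation}
We will take $\psi$ to be a sum of waves travelling along characteristic directions of $P$. They overlap heavily, but only where $P^2\psi$ is negligible.

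\subsection{A Besicovitch configuration}
We use a variant of the Perron tree in the form given by Keich \cite{Keich}. The ratio $\rho$ below is adjusted so that the tubes are disjoint at both ends.

\begin{lemma}\label{lem:kakeya}
For every $L\geq1$ there are finitely many unit vectors $e_j\in\R^2$ and real functions $\chi_j\in C^\infty_c(\R^n)$ with the following property. Put $X_j=\p_3+e_j\cdot(\p_1,\p_2)$ and $S_l=\big(\sum_j|X_j^l\chi_j|^2\big)^{1/2}$ for $l=0,1,2$. Then
\[
\int S_1^{2\gamma}\dd x>L\int S_0^{q'\gamma}+S_2^{q\gamma}\dd x .
\]
\end{lemma}

\begin{proof}
It suffices to solve the planar problem, with $\chi_j\in C^\infty_c(\R^2)$ and $X_j=e_j\cdot D$. Indeed, multiply such $\chi_j$ by $\eta(x_3/R,\dots,x_n/R)$ for a fixed cut-off $\eta$. After division by $R^{n-2}$, the three integrals converge as $R\to\infty$ to fixed positive multiples of the planar ones.

Denote points of $\R^2$ by $(t,y)$. Let $k\geq1$ and $\rho=\frac k{2(k+1)}$, so that $\rho^k\approx2^{-k}$. For $j=(j_1,\dots,j_k)\in\{0,1\}^k$ set
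\[
\ell_j(t)=\sum_{i=1}^kj_i\,\rho^i\Big(t-\frac ik\Big).
\]
Let $e_j$ be the direction of $(1,\ell_j')$, and note that $0\leq\ell_j'\leq1$. Fix $a\in C^\infty_c(-3,3)$ with $a(t)=t$ on $[-2,2]$, and fix a non-zero $b\in C^\infty_c(-1,1)$. Define
\[
b_j(t,y)=b\big(2\rho^{-k}(y-\ell_j(t))\big),\qquad\chi_j=a(t)\,b_j,\qquad\mathcal N=\sum_jb_j^2 .
\]
The $\chi_j$ are supported in a bounded set independent of $k$. Since $X_jb_j=0$, we have $S_l^2\approx|a^{(l)}(t)|^2\mathcal N$.

Let $|t|\geq2$. The numbers $c_i=\rho^i|t-\frac ik|$ satisfy $c_{i+1}\leq\rho(1+\frac1k)c_i=c_i/2$ for $i<k$. Hence $c_i-\sum_{i'>i}c_{i'}\geq c_k\geq\rho^k$. It follows that $|\ell_j(t)-\ell_{j'}(t)|\geq\rho^k$ for $j\neq j'$. So the $b_j(t,\cdot)$ have disjoint supports and $\mathcal N(t,\cdot)\lesssim1$.

Let $0\leq t\leq\frac12$ and $i_0=\lfloor kt\rfloor$. The terms with $i>i_0$ contribute to $\ell_j(t)$ at most $\sum_{i>i_0}2^{-i}(i-i_0)/k=2^{1-i_0}/k$ in modulus. So the support of $\mathcal N(t,\cdot)$ is covered by $2^{i_0}$ intervals of length $2^{2-i_0}/k+2^{-k}$, and has measure $\lesssim1/k$. Since $\int\mathcal N(t,y)\dd y\approx1$, H\"older's inequality gives
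\[
I:=\int_{\{|t|\leq2\}}\mathcal N^\gamma\gtrsim k^{\gamma-1}.
\]

Now $\int S_1^{2\gamma}\gtrsim I$. As $a''=0$ on $[-2,2]$, we have $\int S_2^{q\gamma}\lesssim1$. By H\"older's inequality, $\int S_0^{q'\gamma}\lesssim1+I^{q'/2}$. Since $q'<2$ and $I\to\infty$ as $k\to\infty$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sys}}
\begin{proof}
\emph{Step 1: a single wave.} Take $e=e_j$, $\chi=\chi_j$ and $X=X_j$ from Lemma \ref{lem:kakeya}. Put $Y=\p_{e^\perp}$ and $Z=\p_3-\p_e$. For a unit vector $e\in\R^2$ let $A_e$ be the corresponding linear combination of $A_1$ and $A_2$. The matrices $A_e$ and $A_{e^\perp}$ are anticommuting reflections. Choose a unit vector $\nu$ with $A_e\nu=\nu$ and put $\nu'=A_{e^\perp}\nu$. In the orthonormal basis $(\nu,\nu')$,
\[
P=\begin{pmatrix}X&Y\\Y&Z\end{pmatrix}.
\]
The phase $\varphi=\frac12(x_3-e\cdot(x_1,x_2))$ satisfies $X\varphi=Y\varphi=0$, $Z\varphi=1$ and $|D\varphi|^2=\frac12$. For $\omega\geq1$ define, in this basis,
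\[
\psi_j=\exp(i\omega\varphi)\Big(\chi,\ -\frac{Y\chi}{i\omega}+\frac{(Z-X)Y\chi}{(i\omega)^2}\Big).
\]
Direct computation gives
\begin{align*}
P\psi_j&=\exp(i\omega\varphi)\Big(X\chi+O(\omega^{-1}),\ -\frac{XY\chi}{i\omega}+O(\omega^{-2})\Big),\\
P^2\psi_j&=\exp(i\omega\varphi)\big(X^2\chi+O(\omega^{-1}),\ O(\omega^{-1})\big).
\end{align*}
The error terms are supported in $\supp\chi$, and their derivatives obey the same bounds. Therefore
\begin{align*}
\Delta\psi_j&=-\tfrac12\omega^2\exp(i\omega\varphi)\big(\chi\,\nu+O(\omega^{-1})\big),\\
DP\psi_j&=i\omega\exp(i\omega\varphi)\big(X\chi\;\nu\otimes D\varphi+O(\omega^{-1})\big).
\end{align*}

\emph{Step 2: superposition.} Let $\zeta_j$ be independent random variables, uniformly distributed on the unit circle. Put
\[
\psi=\mu\,{\rm Re}\sum_j\zeta_j\psi_j,\qquad\mu=\omega^{2/(q-2)},
\]
and define $u$ and $f$ by \eqref{ansatz}. The amplitude is chosen so that $(\mu\omega)^2=(\mu\omega^2)^{q'}=\mu^q$. At each point the unimodular factors in Step 1 can be absorbed in the $\zeta_j$. Khintchine's inequality and \eqref{Fstar} then give
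\begin{align*}
\liminf_{\omega\to\infty}\mu^{-q\gamma}\,\mathbb E\int|Du|^{2\gamma}\dd x&\gtrsim\int S_1^{2\gamma}\dd x,\\
\limsup_{\omega\to\infty}\mu^{-q\gamma}\,\mathbb E\int F^*(f)^\gamma\dd x&\lesssim\int S_0^{q'\gamma}+S_2^{q\gamma}\dd x,
\end{align*}
with constants independent of $L$. Given $k\in\mathbb N$, choose $L$ large. There is then $c_k>0$ such that for all large $\omega$ some choice of the $\zeta_j$ satisfies
\[
\int|Du|^{2\gamma}\dd x\geq2^k\int F^*(f)^\gamma\dd x+c_k\mu^{q\gamma}.
\]
The supports of $u$ and $f$ lie in a compact set independent of $\omega$. Replacing $u,f$ by $ru(\cdot/r),f(\cdot/r)$ preserves the equation and multiplies both integrals by $r^n$. Choose $r$ so that the left-hand side becomes $1$. Then $r\to0$ as $\omega\to\infty$. After a translation we obtain, inside any prescribed ball, compactly supported $u_k$ and $f_k$ with
\[
\dv(F'(Du_k)-f_k)=0,\qquad\int|Du_k|^{2\gamma}\dd x=1,\qquad\int F^*(f_k)^\gamma\dd x\leq2^{-k}.
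\]

\emph{Step 3: gluing.} Place the pairs $(u_k,f_k)$ in disjoint balls contained in a compact subset of $\Omega$, and set $u=\sum_ku_k$ and $f=\sum_kf_k$. Then $F^*(f)\in L^\gamma(\Omega)$. Testing the equation with $u_k$ gives
\[
2\int F(Du_k)\dd x\leq\int f_k\cdot Du_k\dd x\leq\int F(Du_k)+F^*(f_k)\dd x .
\]
Hence $u\in W^{1,2}_0(\Omega,\R^2)$ and $F(Du)\in L^1(\Omega)$. If $\varphi\in W^{1,1}_0(\Omega,\R^2)$ has finite energy, then $(F'(Du)-f)\cdot D\varphi$ is integrable. Its integral over each ball vanishes, since $F'(Du_k)-f_k$ is smooth, compactly supported and divergence free. It is zero outside the balls. So \eqref{EL} holds, and by strict convexity $u$ is the unique minimiser. Finally, $\int|Du|^{2\gamma}\dd x=\sum_k1=\infty$.
\end{proof}

\section{Examples}\label{sec:ex}
Theorem \ref{thm:aut} applies on every bounded convex domain to the following integrands.
\begin{enumerate}
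\item[(i)] $F(z)=\sum_i\frac1{p_i}|z_i|^{p_i}$ with arbitrary $p_i\in(1,\infty)$. Here the minimiser solves $\sum_i\p_i(|\p_iu|^{p_i-2}\p_iu)=\dv f$, and the estimate reads
\[
\sum_i\int_\Omega|\p_iu|^{\gamma p_i}\dd x\lesssim\sum_i\int_\Omega|\p_ig|^{\gamma p_i}+|f_i|^{\gamma p_i'}\dd x .
\]
\item[(ii)] More generally, finite sums $F(z)=\sum_k|A_kz|^{p_k}$ with $p_k\in(1,\infty)$ and matrices satisfying $\bigcap_k\ker A_k=\{0\}$. The constant does not depend on the $A_k$. Theorem \ref{thm:sys} shows that the corresponding statement for $m=2$ and $n\geq3$ fails already for two terms.
\item[(iii)] $F(z)=\|z\|^p$ for any norm that is differentiable away from the origin. The constant does not depend on the norm.
\end{enumerate}
Theorem \ref{thm:nonaut} applies on $C^{1,\alpha}$-domains in the following cases, where $0\leq a\in C^{0,\alpha}(\overline\Omega)$.
\begin{enumerate}
\item[(iv)] $F(x,z)=\|z\|_1^p+a(x)\|z\|_2^q$ for two arbitrary norms as in (iii), if $q<\frac{(n+\alpha)p}n$. Here $\theta=0$ and $\kappa=\frac qp-1$. For Euclidean norms this is the model case of \cite{CM,BO}.
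\item[(v)] $F(x,z)=|z|^p+a(x)|z_n|^q$, if \eqref{gap} holds with $\kappa=\frac qp-1$ and $\theta=\frac1p-\frac1q$. This is so whenever $q$ is close enough to $p$.
\item[(vi)] $F(x,z)=\sum_i|z_i|^{p_i(x)}$ with $1<p_i\in C^{0,\alpha}(\overline\Omega)$, if
\[
\theta=\max_{x,i,j}\Big(\frac1{p_i(x)}-\frac1{p_j(x)}\Big)<\frac\alpha{n+(n-1)\alpha}.
\]
Here \eqref{H3} holds for every $\kappa>0$ with a suitable $\Lambda$.
\end{enumerate}
Our results leave open whether \eqref{CZ} holds for $\gamma$ close to $1$ for systems in the plane.

\end{document}
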